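# Kaluza-Klein Towers and Emergent Strings in All Weak Coupling Limits on K3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Kaluza-Klein spectrum of every Ricci-flat K3 surface from its periods, up to a universal constant. The $k$-th Laplace eigenvalue is comparable to that of a rectangular four-torus with explicit radii, uniformly in $k$ and over the whole moduli space. For Type IIB strings on K3, this expresses the mass of every Kaluza-Klein graviton through the couplings of the five most weakly coupled 2-forms. An infinite distance limit is an emergent string limit exactly when a single 2-form becomes weakly coupled. Otherwise it is a decompactification, whose towers and rates we compute. This extends a result of Lee, Lerche and Weigand from one Kähler degeneration of attractive K3 surfaces to arbitrary sequences in the 105-dimensional moduli space.

## 1 Introduction and Summary

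The Swampland Distance Conjecture [2] predicts exponentially light towers at infinite distance in moduli space. According to the Emergent String Conjecture [3], the lightest tower consists of Kaluza-Klein (KK) modes or of the excitations of a unique critical string. In six dimensions its decay rate should be at least $1/2$ [4].

Early evidence came from Lee, Lerche and Weigand [1]. They studied Type IIB theory on an attractive K3 surface and one degeneration of its Kähler form. A 2-form then becomes weakly coupled, a dual Type IIB string becomes tensionless, and a KK tower appears at the string scale. They left open the limits that involve the complex structure.

Which strings become light in a general limit is a question of group theory, and the boundary of the moduli space has long been known [5]. The particles are harder. Baines et al. [6] derive the Distance Conjecture for locally symmetric moduli spaces, under assumptions on how the states fill a charge lattice. Type IIB theory on K3, however, has no vector fields and no BPS particles. Its KK masses are eigenvalues of a metric which is not known explicitly, and which can be strongly warped in the limit. Warping is known to change decay rates [7].

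On the geometric side, Sun and Zhang [8] classified the limits of K3 metrics of unit diameter. Ouyang and Tian [9] proved the conjecture of Odaka and Oshima [10] that the periods determine the limit, and Fu and Ouyang [11] characterised when the diameter tends to zero at fixed complex structure. A limit space only sees a fixed number of the lowest modes. It loses all towers associated with the collapsing directions.

In this paper we obtain all of these towers at once. We write $A\lesssim B$ if $A\le CB$ for a universal constant $C$, and $A\asymp B$ if this holds in both directions. Our results are as follows.

- In Section 2 we attach four radii $R_1\ge\dots\ge R_4$ to the periods of a K3 surface.
- In Section 3 we prove our main result: the K3 surface has the spectrum of the torus with these radii, up to a constant that depends neither on the metric nor on the level. The key tool is a positive index density, which prevents modes from accumulating at the singular points of a collapse.
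- In Section 4 we classify all infinite distance limits of Type IIB theory on K3, with their KK towers and rates.
- In Section 5 we apply the result to M-theory.

Sections 2 and 3 are purely mathematical. Sections 4 and 5 also use the standard duality dictionary and, as in [1], the supergravity approximation for KK masses.

## 2 Radii from periods

### 2.1 Lattice setup

Let $\Gamma_p$ be the even unimodular lattice of signature $(p,p+16)$, with $p=3$ or $5$. A positive $p$-plane $P$ splits each vector as $q=q_++q_-$ and defines the Hodge norm
$$\|q\|^2=q_+^2-q_-^2 .$$
Let $\Lambda_+=E_8\oplus E_8$ and $\Lambda_-=D_{16}^+$, both negative definite, and let $U$ be the hyperbolic plane.

**Lemma 1.** *For every $P$ there are a sign $\epsilon=\pm1$, numbers $0<x_1\le\dots\le x_p\le1$ and a splitting $\Gamma_p=U^p\oplus\Lambda_\epsilon$, with null basis $e_i,f_i$ of the $i$-th copy of $U$, such that*
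$$\Big\|\sum_i(a_ie_i+b_if_i)+v\Big\|^2\asymp\sum_i\big(a_i^2x_i^2+b_i^2x_i^{-2}\big)+|v^2| .\tag{2.1}$$

*Proof.* Minimal rational parabolic subgroups are the stabilisers of full flags of primitive isotropic sublattices. Any basis of a maximal such sublattice extends to a splitting $U^p\oplus\Lambda_\pm$. There are thus two classes of flags under $O(\Gamma_p)$.

By reduction theory [12], two corresponding Siegel sets cover the quotient of the Grassmannian. A point of a Siegel set has the form $na\cdot o$, where $a$ is diagonal with entries ordered up to constants, and $a^{-1}na$ is bounded. It is therefore at bounded distance from $a\cdot o$, so the two Hodge norms are uniformly equivalent. A bounded change of $a$ makes the ordering exact. ∎

For independent lattice vectors and $k\le p$, (2.1) gives
$$\|q_1\wedge\dots\wedge q_k\|\gtrsim x_1\cdots x_k\asymp\|e_1\wedge\dots\wedge e_k\| .\tag{2.2}$$
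Hence the $x_i$ are, up to constants, the first $p$ successive minima of the lattice. If $x_p\ll1$, the short vectors span $\langle e_1,\dots,e_p\rangle$ and so determine $\epsilon$. If $x_p\asymp1$, the sign drops out of our formulas.

### 2.2 The four radii

Let $X$ be a Ricci-flat K3 surface of unit volume, with hyperkähler forms $\omega_a$. These span a positive 3-plane $P$ in $\Gamma_3\otimes\mathbb R=H^2(X,\mathbb R)$. We denote the numbers of Lemma 1 by $\ell_1\le\ell_2\le\ell_3$ and define
$$R_1^2=\frac1{\ell_1\ell_2\ell_3^{\epsilon}},\qquad R_2^2=\frac{\ell_2\ell_3^{\epsilon}}{\ell_1},\qquad R_3^2=\frac{\ell_1\ell_3^{\epsilon}}{\ell_2},\qquad R_4^2=\frac{\ell_1\ell_2}{\ell_3^{\epsilon}} .\tag{2.3}$$
Then $R_1\ge R_2\ge R_3\ge R_4$ and $R_1R_2R_3R_4=1$. Moreover $R_3R_4=\ell_1$, $R_2R_4=\ell_2$ and $R_2R_3=\ell_3^\epsilon$.

For a 2-cycle $\Sigma$, let ${\rm Per}\,\Sigma=(\int_\Sigma\omega_a)_a\in\mathbb R^3$. On an isotropic sublattice, ${\rm Per}$ is an isometry for the Hodge norm. So if $\Sigma,\Sigma'$ span an isotropic sublattice of rank two, (2.2) gives
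$$|{\rm Per}\,\Sigma|\gtrsim R_3R_4,\qquad|{\rm Per}\,\Sigma\wedge{\rm Per}\,\Sigma'|\gtrsim R_2R_3R_4^2 .\tag{2.4}$$

**Lemma 2.** *Let $T$ be the rectangular torus with side lengths $R_i$. Up to $O(\Gamma_3)$, the plane $P$ is at bounded distance from the period plane of the Kummer orbifold $T/\pm1$.*

*Proof.* Let $\sigma_{ij}$ be the class of a generic coordinate 2-torus, and let $E_y$, $y\in\mathbb F_2^4$, be the exceptional classes. They form a Hodge-orthogonal basis with $\|\sigma_{ij}\|=\sqrt2R_iR_j$ and $\|E_y\|=\sqrt2$. Put
$$S_+=\langle\sigma_{34},\sigma_{24},\sigma_{23}\rangle,\qquad S_-=\langle\sigma_{34},\sigma_{24},\sigma_{14}\rangle ,$$
taking primitive closures. Both are isotropic. The generators of $S_\epsilon$ have norms $\sqrt2\,(\ell_1,\ell_2,\ell_3)$.

For each affine plane $A\subset\mathbb F_2^4$ in the direction $(ij)$, the class $\frac12(\sigma_{ij}+\sum_{y\in A}E_y)$ is integral [13]. So $S_\pm^\perp/S_\pm$ contains the roots $E_y$, and the roots $\frac12\sum_{A}E_y$ for the three directions that occur in $S_\pm$.

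- For $S_+$, these planes generate the extended Hamming code on each of the two hyperplanes $y_1={\rm const}$. The quotient is thus $E_8\oplus E_8$.
- For $S_-$, they link all sixteen $E_y$ into one irreducible root system. The quotient is thus $D_{16}^+$.

A lattice isometry therefore maps the flag of Lemma 1 to the flag in $S_\epsilon$. We may take it to map the splitting of Lemma 1 to one fixed splitting for each $\epsilon$. The norm (2.1) and the Kummer norm are then diagonal in two fixed bases, with the same increasing weights $\ell_1,\ell_2,\ell_3,1,\ell_3^{-1},\ell_2^{-1},\ell_1^{-1}$ up to constants. Both bases are adapted to the flag and its orthogonal complements, so the change of basis is block triangular. The two norms are thus uniformly equivalent. ∎

## 3 The Kaluza-Klein spectrum of K3

Let $0=m_0^2<m_1^2\le m_2^2\le\dots$ be the eigenvalues of the scalar Laplacian on $X$. Let $N(m)$ count those with $m_k\le m$. The main result of this paper is the following.

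**Claim 1.** *For every Ricci-flat K3 surface of unit volume, all $m>0$ and all $k\ge1$,*
$$\boxed{\,N(m)\asymp\prod_{i=1}^4(1+R_im),\qquad m_k\asymp\min_{1\le n\le4}\Big(\frac{k}{R_1\cdots R_n}\Big)^{1/n}}\tag{3.1}$$
*with $R_i$ given by (2.3).*

We use the heat kernel $H_t(x,y)$, the heat semigroup $\mathsf P_t$, and
$$u_t(x)=H_t(x,x),\qquad Z_t=\int_Xu_t,\qquad\Theta_t=\prod_i\big(1+R_i/\sqrt t\big).$$
The goal is $Z_t\asymp\Theta_t$. We first show that $u_t\asymp\Theta_t$ at most points, which gives the lower bound. The upper bound takes more work, because $u_t$ can be much larger near singular fibres and at the ends of long necks.

### 3.1 Geometric input

Let $D$ be the diameter and $V(x,r)$ the volume of the ball $B(x,r)$. We use the following known results.

**(A) Nonnegative Ricci curvature** [14]. Volumes of balls are doubling, $V(x,r)\lesssim r/D$ for $r\le D$, and $m_1\gtrsim1/D$. The heat kernel satisfies
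$$H_t(x,y)\lesssim u_t(x)\asymp V(x,\sqrt t)^{-1},\qquad|\nabla_yH_t(x,y)|\lesssim t^{-1/2}H_{2t}(x,y).$$
For $f\ge0$ and ${\rm dist}(x,y)\le2L$ one has the Harnack inequality $\mathsf P_{L^2}f(x)\lesssim\mathsf P_{2L^2}f(y)$.

It follows that $u_{2t}\asymp u_t$. If ${\rm Cov}(A,r)$ is the number of $r$-balls needed to cover a set $A$, it also follows that
$$\int_Au_{r^2}\lesssim{\rm Cov}(A,r).\tag{3.2}$$

**(B) Moduli** [15]. The $O(\Gamma_3)$-orbit of $P$ determines the metric. Smooth metrics correspond to the complement of a locally finite union of submanifolds of codimension three. The remaining planes give orbifolds, and the metric depends continuously on $P$ in the measured Gromov-Hausdorff sense. Along a smooth path of metrics, the velocity $h$ can be made transverse and traceless by diffeomorphisms. Then $\|h\|_{L^2}$ is a fixed multiple of the speed of $P$.

**(C) Regularity** [16]. There is $\varepsilon_0>0$ such that $\int_{B(x,2r)}|{\rm Rm}|^2\le\varepsilon_0$ implies $|{\rm Rm}|\lesssim r^{-2}$ on $B(x,r)$. The total integral $\int_X|{\rm Rm}|^2$ is a topological constant.

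**(D) Fibration** [17], localised in [8]. For each $\eta>0$ there is $\delta'>0$ with the following property. Suppose $B(x,5s)$ is Ricci-flat, has $|{\rm Rm}|\lesssim s^{-2}$, and is $\delta's$-close to an interval centred at the image of $x$. Then there is a fibre bundle $z:\mathcal U\to(-3s,3s)$ with $B(x,2s)\subset\mathcal U\subset B(x,4s)$. The function $z$ is within $\eta s$ of the given approximation, and $|\nabla z|\asymp1$, $|\nabla^2z|\lesssim1/s$.

Each fibre $F$ has diameter at most $\eta s$ and is an infranilmanifold $\Pi\backslash G$, with $\Pi\cap G$ of bounded index in $\Pi$. It carries a $G$-invariant metric, uniformly equivalent to the induced one, with curvature $\lesssim s^{-2}$. The two Levi-Civita connections differ by $\lesssim1/s$.

**(E) Limits.** A collapsed limit of K3 metrics of unit diameter is a flat $T^3/\pm1$, a singular 2-sphere or an interval. In the first two cases the space is smooth almost everywhere and the limit measure is proportional to Hausdorff measure [8]. A noncompact Ricci limit space containing an open subset isometric to an interval is a line or a half-line [18].

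### 3.2 The heat kernel at typical points

**Lemma 3.** *For all $t>0$,*
$$I:=\int_X\big|\log(u_t/\Theta_t)\big|\lesssim1 .\tag{3.3}$$
*Consequently $Z_t\gtrsim\Theta_t$ and $D\asymp R_1$.*

*Proof.* Keep $t$ and the number $\Theta_t$ fixed, and vary the metric with a traceless velocity $h$. The volume form does not change, so Duhamel's formula gives
$$\dot u_t(x)=\int_0^t\!ds\int_X h\big(\nabla_yH_s(x,y),\nabla_yH_{t-s}(x,y)\big)\,dy .$$
By symmetry it suffices to integrate over $s\le t/2$. In that range (A) gives $|\nabla H_{t-s}|\lesssim t^{-1/2}u_t(x)$. Hence
$$\frac{|\dot u_t(x)|}{u_t(x)}\lesssim\int_0^{t/2}\frac{ds}{\sqrt{st}}\,\big(\mathsf P_{2s}|h|\big)(x).$$
Since $\mathsf P_{2s}$ preserves integrals, $|\dot I|\lesssim\|h\|_{L^1}\le\|h\|_{L^2}$. Paths can avoid the orbifold locus with arbitrarily small extra length. So by (B), $I$ is a Lipschitz function of $P$, with a constant independent of $t$.

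On the orbifold of Lemma 2, rescaled to unit volume, every ball has
$$V(x,\sqrt t)\asymp\prod_i\min(\sqrt t,R_i)\asymp\Theta_t^{-1}.$$
For fixed $t$, the same holds for smooth metrics close enough to the orbifold. These have $I\lesssim1$ by (A), and Lemma 2 gives (3.3).

Jensen's inequality now yields $Z_t\gtrsim\Theta_t$. At $t=D^2$ we have $u_t\asymp1$ everywhere, so $\Theta_t\lesssim1$ and $R_1\lesssim D$. If $R_1\le D$, then at $t=R_1^2$ we have $u_t\gtrsim D/R_1$ everywhere, while $\Theta_t\le16$. Hence $D\lesssim R_1$. ∎

By Chebyshev's inequality, $u_t\lesssim\Theta_t$ on a set of volume at least $1/2$.

### 3.3 A positive index density

The next lemma limits the number of modes that a small region can support. It rests on the isospectrality of fields on self-dual backgrounds, observed by Hawking and Pope [19].

**Lemma 4.** *For every ball $B$ of radius $L$, every subset $E\subset B$ of positive volume and every $t>0$,*
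$$\int_Bu_t\lesssim\frac{{\rm vol}\,B}{{\rm vol}\,E}\Big(\int_Eu_t+\frac{L^2}{t}\Big).\tag{3.4}$$

*Proof.* Let $\psi_k$ be orthonormal eigenfunctions. Let $I_1,I_2,I_3$ be the complex structures and put $I_0=1$. For $k\ge1$, the 1-forms $I_a\,d\psi_k/m_k$ are eigenforms of the Hodge Laplacian. They are orthonormal because $\int\omega_a\wedge d\psi_k\wedge d\psi_l=0$.

They are also complete. A form $\beta$ orthogonal to all of them has $d^*\beta=0$ and $d^+\beta=0$. It is then harmonic, and vanishes because $b_1(X)=0$. The trace of the 1-form heat kernel on the diagonal is therefore $4v_t(x)$, where
$$v_t=\sum_{k\ge1}e^{-tm_k^2}\,|\nabla\psi_k|^2/m_k^2 .$$

Since ${\rm Ric}=0$, the Hodge Laplacian on 1-forms is the connection Laplacian. Its heat kernel is dominated in operator norm by the scalar one [20], so $v_t\le u_t$. The density $\rho_t=u_t-v_t$ thus satisfies
$$\rho_t\ge0,\qquad\int_X\rho_t=1,\qquad\tfrac12\Delta u_t=\partial_t\rho_t .\tag{3.5}$$
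The last identity follows term by term from $\frac12\Delta\psi_k^2=|\nabla\psi_k|^2-m_k^2\psi_k^2$.

Put $f=\int_t^{2t}u_s\,ds\asymp t\,u_t$. By (3.5), $\Delta f=2(\rho_{2t}-\rho_t)$ has $L^1$ norm at most $4$. Hence $\|f-\mathsf P_sf\|_{L^1}\le4s$ for all $s$. The Harnack inequality gives
$$\int_Bf\le4L^2+\int_B\mathsf P_{L^2}f\lesssim L^2+\frac{{\rm vol}\,B}{{\rm vol}\,E}\int_E\mathsf P_{2L^2}f\le L^2+\frac{{\rm vol}\,B}{{\rm vol}\,E}\Big(\int_Ef+8L^2\Big).$$
Dividing by $t$ proves (3.4). ∎

### 3.4 Necks

When $R_1\gg R_2$, the error $L^2/t$ in (3.4) is too large for $L=D$. We then have to study $X$ along its long direction.

Let $\gamma:[0,D]\to X$ be a minimising geodesic joining two points at distance $D$. Let $W$ be the largest distance of a point of $X$ from $\gamma$. Fix a small universal $\delta>0$ and take any $s\ge W/\delta$. The balls $B(\gamma(a),s)$ with $a\in\frac s2\mathbb Z\cap[0,D]$ cover $X$. Call such a ball *regular* if
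$$10s\le a\le D-10s\qquad\text{and}\qquad\int_{B(\gamma(a),10s)}|{\rm Rm}|^2\le\varepsilon_0 .$$
The enlarged balls have bounded overlap, so the number of irregular balls is bounded. There is hence a universal $C_0$ such that, if $D\ge C_0s$, every ball lies within distance $C_0s$ of a regular one.

**Lemma 5.** *Let $B$ be a regular ball. Every point of $B$ is at distance $\lesssim R_2$ from $\gamma$, and for $r\le s$,*
$${\rm Cov}(B,r)\lesssim\frac sr\prod_{i=2}^4(1+R_i/r).\tag{3.6}$$

*Proof.* Projection to a nearest point of $\gamma$ distorts distances by at most $2W\le2\delta s$. So by (C), the hypotheses of (D) hold, with $\eta$ as small as we wish once $\delta$ is small. Let $F$ be a fibre.

*The fibre is a nilmanifold* (compare [8]). The vectors $I_a\nabla z/|\nabla z|$, $a=1,2,3$, form a global orthonormal frame on $F$ with derivatives $\lesssim1/s$. In its coframe $\theta^a$ we have $\omega_1|_F=\pm\theta^2\wedge\theta^3$, and cyclically.

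Lift this frame to $G$, which is $\mathbb R^3$ or the Heisenberg group, and expand it in a left-invariant orthonormal frame. The coefficient matrix is bounded, with bounded inverse, and varies by $O(\eta)$ over distances $O(\eta s)$. The group $\Pi$ is generated by elements with displacement $O(\eta s)$, and these preserve the lifted frame. Their linear parts are thus within $O(\eta)$ of the identity. Having bounded order, they are trivial.

So $\Pi\subset G$, and the forms $\omega_a|_F$ are within $O(\eta)$ of a uniformly nondegenerate basis of invariant 2-forms.

*Three lengths.* For the invariant metric, $F$ is a circle bundle over a flat 2-torus, and the projection is a Riemannian submersion. Let $a_4$ be the length of the circle, and $a_2\ge a_3$ the lengths of a reduced basis of the torus. We can arrange $a_4\le2a_3$:

- If $G=\mathbb R^3$, take the circle along a shortest lattice vector.
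- If $G$ is the Heisenberg group, take the central circle. Lifts of the two basis vectors have a nontrivial central commutator. The curvature bound then gives $a_4\lesssim a_2a_3/s\lesssim\eta a_3$.

*Periods.* Let $\Sigma$ and $\Sigma'$ be the tori over the closed geodesics of lengths $a_3$ and $a_2$. Their areas are $a_3a_4$ and $a_2a_4$. Their tangent planes are invariant and meet at an angle between $60^\circ$ and $120^\circ$. Therefore
$$|{\rm Per}\,\Sigma|\asymp a_3a_4,\qquad|{\rm Per}\,\Sigma\wedge{\rm Per}\,\Sigma'|\asymp a_2a_3a_4^2 .$$
Since $F$ can be pushed off itself, the two classes span an isotropic sublattice, which has rank two. By (2.4),
$$a_3a_4\gtrsim R_3R_4,\qquad a_2a_3a_4^2\gtrsim R_2R_3R_4^2 .\tag{3.7}$$

*Volume.* The flow of $\nabla z/|\nabla z|^2$ identifies $\mathcal U$ with $F\times(-3s,3s)$ with bounded distortion. By (A) and Lemma 3, the product $w=a_2a_3a_4$ obeys
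$$w\asymp{\rm vol}(\mathcal U)/s\lesssim1/D\asymp R_2R_3R_4 .$$
Combining this with (3.7),
$$a_2=\frac{w}{a_3a_4}\lesssim R_2,\qquad a_2a_3=\frac{w^2}{a_2a_3a_4^2}\lesssim R_2R_3 .$$

Covering first the base and then the circles gives
$${\rm Cov}(F,r)\lesssim1+\frac{a_2}r+\frac{a_2a_3}{r^2}+\frac w{r^3}\lesssim\prod_{i=2}^4(1+R_i/r),$$
which implies (3.6). Finally, $\gamma$ crosses every fibre that meets $B$, and each fibre has diameter $\lesssim a_2\lesssim R_2$. ∎

The bound on the distance from $\gamma$ extends to the irregular balls.

**Lemma 6.** $W\lesssim R_2$.

*Proof.* Suppose that $W/R_2\to\infty$ along a sequence of metrics. Then $R_1/R_2\asymp D/R_2\to\infty$ too, so the metrics rescaled to unit diameter collapse. Pass to a limit $(Y,\mu)$.

For fixed $0<b<1$, we eventually have $\Theta_{b^2D^2}\lesssim1/b$. By Lemma 3, $V(x,bD)\gtrsim b$ on a set of volume at least $1/2$. In the limit, $\mu(\bar B(y,b))\gtrsim b$ on a set of measure at least $1/2$, for every $b$. By the reverse Fatou lemma,
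$$\limsup_{b\to0}\mu(\bar B(y,b))/b>0$$
on a set of positive measure. This excludes the limits of dimension two and three in (E). So $Y$ is an interval, which the limit of $\gamma$ fills. Hence $W/D\to0$.

Now choose $x$ at distance $W$ from $\gamma$. Rescale so that $W=1$, and take a noncompact pointed limit $(Y',x_\infty)$. Put $s=W/\delta$. There is a regular ball at bounded distance from $x$. By Lemma 5 its limit lies in the limit $\gamma_\infty$ of $\gamma$, because $R_2/W\to0$. By (E), $Y'$ is a line or a half-line.

All of $Y'$ lies within distance $1$ of $\gamma_\infty$, and $x_\infty$ is at distance exactly $1$. So $Y'$ is a half-line with origin $x_\infty$, and $\gamma_\infty$ is a ray starting at the limit of an endpoint of $\gamma$, say $\gamma(0)$. A minimising geodesic from $x$ to $\gamma(D)$ then passes within $o(W)$ of $\gamma(0)$. This gives
$${\rm dist}(x,\gamma(D))\ge D+W-o(W)>D,$$
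a contradiction. ∎

### 3.5 Proof of Claim 1

By Lemma 6 we can choose $s\ge W/\delta$ with $s\asymp R_2$. Put $r=\sqrt t$. Note that
$$s^2/t\lesssim R_1R_2/t\le\Theta_t .$$
We show $Z_t\lesssim\Theta_t$ in three cases.

1. **$D<C_0s$.** Apply Lemma 4 to $B=X$, with $L=2D$ and $E$ the set of volume at least $1/2$ on which $u_t\lesssim\Theta_t$. This gives $Z_t\lesssim\Theta_t+s^2/t\lesssim\Theta_t$.

2. **$r\ge s$.** Since $X$ lies within $\delta r$ of $\gamma$, we have ${\rm Cov}(X,r)\lesssim1+D/r\lesssim\Theta_t$. Now use (3.2).

3. **$D\ge C_0s$ and $r<s$.** There are $\lesssim D/s$ regular balls. By (3.2) and (3.6), together they contribute $\lesssim(D/r)\prod_{i\ge2}(1+R_i/r)\lesssim\Theta_t$. Each of the boundedly many irregular balls lies, together with a regular ball $E$, in a ball of radius $\lesssim s$. By doubling and Lemma 4, it contributes $\lesssim\int_Eu_t+s^2/t\lesssim\Theta_t$.

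With Lemma 3, this proves $Z_t\asymp\Theta_t$.

To pass to eigenvalues, note that $N(m)\le e\,Z_{1/m^2}$. Conversely, for any $c>0$,
$$Z_t\le N(\sqrt{c/t})+e^{-c/2}Z_{t/2}.$$
For a large universal $c$, the last term is at most $Z_t/2$. These two bounds give the first formula in (3.1).

Finally, $N(m_k)\ge k+1$ and $N(m_k/2)\le k$, so $\prod_i(1+R_im_k)\asymp k$. As $m_k\ge m_1\gtrsim1/R_1$, this product is comparable to $\max_{n\ge1}R_1\cdots R_n\,m_k^n$. Solving for $m_k$ gives the second formula. ∎

Eigenvalues are continuous under measured Gromov-Hausdorff convergence [21], so Claim 1 also holds for K3 orbifolds.

## 4 Emergent strings and decompactification for Type IIB on K3

The moduli space is the Grassmannian of positive 5-planes in $\Gamma_5\otimes\mathbb R$, modulo $O(\Gamma_5)$ [5]. Here $\Gamma_5$ is the lattice of string charges. The 2-form sourced by a charge $q$ has coupling proportional to $\|q\|$. For null $q$, the BPS tension is $\sqrt\pi\,\|q\|M_{\rm Pl}^2$.

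The numbers of Lemma 1, now written $\tau_1\le\dots\le\tau_5$, are therefore the five weakest independent 2-form couplings, up to constants. The scalars $\phi_i=-\log\tau_i$ are canonically normalised. Let $d$ be the distance in moduli space from a fixed base point, and set $M_{\rm Pl}=1$.

**Claim 2.** *At every point of the moduli space, the string of charge $e_1$, with tension $T\asymp\tau_1$, is the fundamental string of a Type IIB frame with $g_s\lesssim1$. In this frame the following statements hold.*

*(a) In the supergravity approximation, the KK gravitons have masses $m_k\asymp\min_n k^{1/n}M_n$, where*
$$\boxed{\begin{aligned}M_1^2&=\tau_1\tau_2\tau_3\tau_4\tau_5^{\epsilon},&M_2^2&=\tau_1\tau_2\tau_3,\\M_3^2&=\tau_1\tau_2(\tau_3\tau_4\tau_5^{-\epsilon})^{1/3},&M_4^2&=\tau_1\tau_2 .\end{aligned}}\tag{4.1}$$

*(b) The number of KK gravitons below the string scale is*
$$N(\sqrt T)\asymp\tau_2^{-2}\max\Big(1,\sqrt{\tau_2\tau_5^\epsilon/\tau_3\tau_4}\Big).$$

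*(c) A sequence goes to infinite distance if and only if $\tau_1\to0$. If $\tau_2$ stays bounded below, it is an emergent string limit: a unique critical string becomes tensionless, and $m_1^2\asymp T$. If $\tau_2\to0$, it is a decompactification limit: $m_1^2/T\to0$.*

*(d) Uniformly over the moduli space,*
$$e^{-\sqrt5\,d/2}\lesssim m_1\lesssim\tau_2^{1/6}\,e^{-d/2}.$$

Every divergent sequence has a subsequence of one of the two types in (c). It need not follow a geodesic, and the K3 surface need not be attractive.

### 4.1 The duality frame

A primitive isotropic flag $\langle e_1\rangle\subset\langle e_1,e_2\rangle$ defines a Type IIB frame in which $e_1$ is the F1 string and $e_2$ is the D1 string [5]. The K3 lattice is $\langle e_1,e_2\rangle^\perp/\langle e_1,e_2\rangle$, and its Hodge norm is the quotient norm.

Let $\mathcal V$ be the Einstein frame volume in ten-dimensional units. The tension formulas of [1] read
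$$\|e_1\|^2=g_s/\mathcal V,\qquad\|e_1\wedge e_2\|=1/\mathcal V .$$
We choose the flag supplied by Lemma 1. Then (2.1) gives
$$g_s\asymp\frac{\tau_1}{\tau_2},\qquad\mathcal V\asymp\frac1{\tau_1\tau_2},\qquad(\ell_1,\ell_2,\ell_3)=(\tau_3,\tau_4,\tau_5),\tag{4.2}$$
with the same sign $\epsilon$. In this frame $g_s\lesssim1$, and every null 2-cycle has area $\gtrsim\tau_3/\tau_2\ge1$ in string units.

### 4.2 Proof of Claim 2

*(a)* The six-dimensional Planck mass scales as $\mathcal V^{1/4}$, and so do lengths on K3. The radii in Planck units are thus
$$\hat R_i=R_i/\sqrt{\tau_1\tau_2}$$
up to constants. Claim 1 gives (4.1), with $M_n=(\hat R_1\cdots\hat R_n)^{-1/n}$. In particular $m_1\asymp M_1$.

*(b)* We have
$$\tau_1\hat R_3^2=\frac{\tau_3\tau_5^\epsilon}{\tau_2\tau_4}\ge1,\qquad\tau_1\hat R_4^2=\frac{\tau_3\tau_4}{\tau_2\tau_5^\epsilon},\qquad\prod_i\big(\sqrt{\tau_1}\,\hat R_i\big)=\tau_2^{-2}.$$
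Insert these into $N(\sqrt T)\asymp\prod_i(1+\sqrt{\tau_1}\hat R_i)$.

*(c)* We first show that $d=|\phi|+O(1)$. The bound $d\le|\phi|+O(1)$ follows from (2.1).

For the converse, take any lift of the point to the Grassmannian. Its Hodge norm differs from that of the base point by singular values $e^{\pm b_i}$, with $b_1\ge\dots\ge b_5\ge0$, and its distance from the base point is $|b|$. Lattice covolumes at the base point are bounded below, so (2.2) gives
$$\sum_{i\le k}\phi_i\le\sum_{i\le k}b_i+C\qquad(k\le5).$$
Multiply by $\phi_k-\phi_{k+1}\ge0$, with $\phi_6=0$, and sum over $k$. This yields $|\phi|^2\le|\phi|\,(|b|+C)$, as required. Hence $d\to\infty$ exactly when $\tau_1\to0$.

For either sign $\epsilon$, the ordering of the $\tau_i$ implies
$$\tau_2^4\le M_1^2/\tau_1=\tau_2\tau_3\tau_4\tau_5^\epsilon\le\tau_2 .$$
Moreover, every null charge that is not a multiple of $e_1$ has tension $\gtrsim\tau_2$, by (2.1). This proves the dichotomy.

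*(d)* Write $M_1=e^{-S/2}$ with $S=\phi_1+\dots+\phi_4+\epsilon\phi_5$. Then $S\le\sqrt5\,|\phi|$, which gives the lower bound.

For the upper bound, $S\ge S_0:=\phi_1+\phi_2+\phi_3$. The ordering gives $S_0^2-|\phi|^2\ge2\phi_1\phi_2$ and $S_0+|\phi|\le6\phi_1$. Hence $S\ge|\phi|+\phi_2/3$. ∎

Thus the bound $1/2$ of [4] holds everywhere, and $m_1\asymp e^{-d/2}$ exactly when $\tau_2\asymp1$.

### 4.3 The five non-compact directions

The five non-compact nodes of the Dynkin diagram discussed in [1, 5] correspond to the rays
$$\tau_1=\dots=\tau_j=\tau\to0,\qquad\tau_{j+1}=\dots=\tau_5=1 .$$
The fifth ray comes in two versions. Write $\hat R_i=\tau^{-r_i}$ and $m_1\asymp e^{-\alpha d}$. The string length corresponds to $r=1/2$.

| $j$ | $(r_1,r_2,r_3,r_4)$ | $\alpha$ | Leading tower |
|---|---|---|---|
| 1 | $(\frac12,\frac12,\frac12,\frac12)$ | $1/2$ | emergent string |
| 2 | $(1,1,1,1)$ | $1/\sqrt2$ | KK, four dimensions |
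| 3 | $(\frac32,\frac32,\frac12,\frac12)$ | $\sqrt3/2$ | KK, two dimensions |
| 4 | $(2,1,1,0)$ | $1$ | KK, one dimension |
| $5,\ \epsilon=+$ | $(\frac52,\frac12,\frac12,\frac12)$ | $\sqrt5/2$ | KK, one dimension |
| $5,\ \epsilon=-$ | $(\frac32,\frac32,\frac32,-\frac12)$ | $3/(2\sqrt5)$ | KK, three dimensions |

The limit studied in [1] is of type $j=1$. There a fibre of area $\mathcal V/t$ shrinks as $t\to\infty$, with the remaining moduli bounded. The relevant couplings are $\sqrt{\mathcal V}/t$ and $g_s^{\pm1/2}/\sqrt{\mathcal V}$. Their product gives $m_1^2\sim1/t$ in ten-dimensional units, as estimated in [1].

The following comments interpret the table and are not part of the proof. The rows $j=2$, $j=3$ and $(5,+)$ have the unwarped rate $\sqrt{1/4+1/n}$ for $n$ large dimensions. The rate for $j=4$ is smaller, as is typical of running decompactifications [7].

In the last row, F1 and D1 strings wound on the short circle have estimated mass $\tau\hat R_4=\tau^{3/2}$, equal to $m_1$. They supply two more dimensions. Indeed $\alpha=\sqrt{1/4+1/5}$, as expected for M-theory on $T^5/\mathbb Z_2$ [22]. By the same estimate wound strings are never parametrically lighter than $m_1$, because $\tau_1\hat R_4/M_1\ge\tau_3/\tau_2$.

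## 5 Weak coupling limits of M-theory on K3

For M-theory on K3 at fixed volume, the $\ell_i$ are the three weakest 1-form couplings. M2-branes on the shortest null cycle form a tower with $m_{\rm M2}\asymp\ell_1$. In the limit of [1], this is the KK tower of the F-theory circle. Claim 1 compares it with the supergravity modes in any limit:
$$m_1^2/m_{\rm M2}^2\asymp\ell_2\ell_3^\epsilon/\ell_1=R_2^2 .$$
The M2-brane tower is at least as light as the KK gravitons precisely when $R_2\gtrsim1$. This always holds for $\epsilon=-1$. For $\epsilon=+1$ and $\ell_2\ell_3\ll\ell_1$, the lightest modes instead belong to the long direction of K3. So a weak coupling limit on a general K3 surface need not be led by the F-theory tower.

## 6 Conclusions and Prospects

Three successive minima and a sign determine the entire scalar spectrum of a Ricci-flat K3 surface, up to a universal factor. Warping, singular fibres and bubbling produce neither fractional powers nor logarithms in the number of modes at any scale. For Type IIB theory, the five weakest 2-form couplings then fix all KK graviton towers. The second of these couplings decides between an emergent string and a decompactification.

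The result has two limitations. The constant in Claim 1 is not explicit, since the proof uses compactness. We also do not control $\alpha'$ corrections to the KK masses, which can matter near small rational curves or when $\hat R_4$ is below the string length.

The proof of (3.3) uses only Ricci-flatness and the existence of explicit metrics at bounded distance in moduli space. The upper bound relies on the identity (3.5), which uses the hyperkähler structure in four dimensions. A substitute for it would be the first step towards treating Calabi-Yau threefolds and the F-theory vacua of [1] in the same way.
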